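\documentclass[twocolumn,aps,prx]{revtex4}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Sharp Lower Bound on the Global Hawking Temperature of Static Spacetimes with Several Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robson, Di Mauro Villari and Biancalana obtained a global Hawking temperature for Schwarzschild-de Sitter spacetime from its Euler characteristic. We show that their formula is the equality case of an inequality obeyed by every compact static vacuum region with $\Lambda>0$ and two or more horizons. No spatial symmetry is assumed. Temperatures are referred to a freely falling static observer at the lowest pass of the potential between the horizons. For a given temperature of the coldest horizon below the Nariai value $\sqrt{\Lambda}/2\pi$, Schwarzschild-de Sitter is the unique spacetime of least global temperature. The Nariai value is the absolute minimum. We also prove that the Euler characteristic $\chi$ alone forces the global temperature to exceed $\sqrt{\Lambda\chi/24}/2\pi$.
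\end{abstract}

\maketitle

\section{Introduction}

A black hole in a universe with positive cosmological constant $\Lambda$ is surrounded by a second horizon, and the two generally radiate at different temperatures \cite{GH}. How to assign one temperature to such a system, and which values that temperature can take, are basic questions of horizon thermodynamics.

Robson, Di Mauro Villari and Biancalana (RVB) answered the first question with the Chern-Gauss-Bonnet formula \cite{RVB1,RVB2}. They fix the period of Euclidean time by requiring the curvature integral to equal the Euler characteristic. For Schwarzschild-de Sitter (SdS) spacetime the result is the arithmetic mean of the two horizon temperatures. Related work has applied this reasoning to other explicit metrics \cite{Ovgun,Hughes}.

It has since become clear that SdS is one solution among many. Static black hole binaries were found numerically in \cite{DGSW}, and solutions with additional horizons have now been constructed rigorously \cite{Ozuch,LR,McCormick}. Those of Ozuch \cite{Ozuch} have arbitrarily many horizons at a common temperature. Those of McCormick \cite{McCormick} contain any number of small black holes with arbitrary mass ratios. These metrics are not known in closed form, so the second question calls for a general argument.

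The closest earlier results concern individual surface gravities, with the lapse normalised at its maximum. Borghini and Mazzieri proved that the \emph{hottest} horizon is at least as hot as the de Sitter horizon \cite{BM1}. They also compared two groups of horizons with those of SdS \cite{BM2}, and with Chru\'sciel they proved a corresponding uniqueness theorem \cite{BCM}. The comparison assumes that the maximum set of the lapse separates the horizons. This is a strong condition, and it fails once small black holes are added to SdS \cite{McCormick}. Ambrozio \cite{Ambrozio} obtained a different constraint, which bounds the mean horizon area weighted by surface gravity.

In this work we prove a sharp comparison with SdS which bounds \emph{every} horizon temperature and assumes nothing about the maximum set. The key choice is to normalise the lapse at the Lagrange point between the horizons, which for SdS is the prescription of Bousso and Hawking \cite{BH}. The RVB formula then becomes the optimal lower bound for the global temperature. The proof combines an isoperimetric inequality with Talenti's method of integrating over level sets \cite{Talenti}.

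Section \ref{sec:result} states the results and examines their limits. Section \ref{sec:deriv} gives the derivation. Appendix A collects the facts about SdS that we use, and Appendix B proves the bound in terms of the Euler characteristic.

\section{The temperature of a static spacetime with several horizons}\label{sec:result}

We consider four-dimensional metrics $ds^2=-u^2dt^2+h$. Here $h$ is a Riemannian metric on a compact, connected, oriented three-manifold $\cN$ with boundary. Both $h$ and the lapse $u$ are smooth up to the boundary, with $u>0$ inside and $u=0$ on $\partial\cN$. The vacuum equations with $\Lambda>0$ are
\begin{equation}\label{static}
\nabla^2u=u\,(\Ric-\Lambda h),\qquad \Delta u=-\Lambda u ,
\end{equation}
where $\nabla^2$ is the Hessian and all operators refer to $h$. The scalar curvature of $h$ is $2\Lambda$.

The horizons are the components $\Sigma_1,\dots,\Sigma_k$ of $\partial\cN$, and we assume $k\ge2$. Each is a totally geodesic sphere on which $|\nabla u|$ is a positive constant $\kappa_i$ (see \cite{Ambrozio}, Theorem B and Section 2). Its temperature is $T_i=\kappa_i/2\pi$, and we write $A_i$ for its area.

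The Euclidean section is $S^1\times\cN$ with the circles collapsed over the horizons, so its Euler characteristic is $\chi=2k$. Giving Euclidean time the period $1/T_{\rm H}$ in the Chern-Gauss-Bonnet integral defines the global temperature of \cite{RVB2}:
\begin{equation}\label{defT}
T_{\rm H}=\frac{1}{32\pi^2\chi}\int_{\cN}u\left(K_1-4R_{ab}R^{ab}+R^2\right).
\end{equation}
The curvatures in (\ref{defT}) are four-dimensional, and $K_1$ is the Kretschmann invariant. We treat $T_{\rm H}$ as a geometric quantity and do not assume that an equilibrium state exists at this temperature.

All temperatures scale with $u$, so an observer must be chosen. Let
\begin{equation}\label{pass}
u_*=\inf_\gamma\,\max_\gamma u>0 ,
\end{equation}
where $\gamma$ runs over all paths joining two different horizons. This is a critical value of $u$, since otherwise the flow of $-\nabla u$ would push a nearly optimal path below $u_*$. A static observer at a critical point of $u$ is in free fall. We use that observer's proper time, that is, we set
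\begin{equation}\label{norm}
u_*=1 .
\end{equation}

For SdS with mass $M<M_{\rm N}=1/(3\sqrt\Lambda)$, this is the normalisation of \cite{BH}. Let $T_b(M)$ and $T_c(M)$ be the resulting temperatures of the black hole and cosmological horizons, whose radii are $r_b$ and $r_c$. Their mean is the RVB formula divided by the observer's redshift factor:
\begin{equation}\label{RVB}
T_{\rm SdS}(M)=\frac{(r_c^3-r_b^3)(r_b^3r_c^3\Lambda^2+18M^2)}
{36\pi r_b^3r_c^3\,\sqrt{1-(9\Lambda M^2)^{1/3}}}.
\end{equation}
The de Sitter and Nariai temperatures are
\begin{equation}
T_{\rm dS}=\frac1{2\pi}\sqrt{\frac\Lambda3},\qquad
T_{\rm N}=\frac{\sqrt\Lambda}{2\pi}.
\end{equation}
As $M$ increases from $0$ to $M_{\rm N}$, $T_c$ rises strictly from $T_{\rm dS}$ to $T_{\rm N}$, and $T_b$ falls strictly from infinity to $T_{\rm N}$ (Appendix A). We let $M=M_{\rm N}$ stand for Nariai spacetime, with $T_b=T_c=T_{\rm SdS}=T_{\rm N}$.

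Our main result is the following.

\begin{theorem}\label{thm1}
Consider any solution as above, normalised by (\ref{norm}), with $T_1\le T_2\le\dots\le T_k$. Then $T_1>T_{\rm dS}$, so a unique $M\in(0,M_{\rm N}]$ satisfies $T_c(M)=\min(T_1,T_{\rm N})$. For this mass,
\begin{equation}\label{second}
T_2\ge T_b(M),
\end{equation}
and
\begin{equation}\label{main}
T_{\rm H}\ge\frac{T_c(M)+(k-1)T_b(M)}{k}\ge T_{\rm SdS}(M)\ge T_{\rm N}.
\end{equation}
Each of the equalities $T_2=T_b(M)$ and $T_{\rm H}=T_{\rm SdS}(M)$ holds if and only if the solution is SdS or Nariai. The equality $T_{\rm H}=T_{\rm N}$ holds only for Nariai.
\end{theorem}

\subsection{Main properties}

The theorem says that every horizon is hotter than de Sitter space, and that at most one horizon is colder than Nariai space. Since $T_bT_c\ge T_{\rm N}^2$ (Appendix A), any two distinct horizons also obey
\begin{equation}
T_iT_j\ge\frac{\Lambda}{4\pi^2}.
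\end{equation}

The equality statement is a uniqueness theorem with purely thermal hypotheses. If the two lowest horizon temperatures agree with those of some SdS spacetime, then there are no further horizons and the solution is that SdS spacetime.

\subsection{The de Sitter limit}

Suppose that the coldest horizon is close to the de Sitter temperature, $T_1=(1+\delta)T_{\rm dS}$. The small-mass expansions of Appendix A turn (\ref{second}) into
\begin{equation}
T_2\ge\frac{1+o(1)}{4}\left(\frac{3}{2\delta}\right)^{3/2}T_{\rm dS}
\qquad(\delta\to0).
\end{equation}
A cosmological horizon can therefore approach the de Sitter temperature only if all the other horizons become infinitely hot.

\subsection{The limit of many horizons}

The final bound in (\ref{main}) does not depend on $k$. Our second result shows that the temperature must in fact grow with the topology.

\begin{theorem}\label{thm2}
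Under the same hypotheses,
\begin{equation}\label{sumrule}
\sum_{i=1}^k\frac{T_{\rm dS}^2}{T_i^2}<4
\qquad\text{and}\qquad
T_{\rm H}>\frac1{2\pi}\sqrt{\frac{\Lambda\chi}{24}}.
\end{equation}
\end{theorem}

This improves on $T_{\rm H}\ge T_{\rm N}$ when there are more than twelve horizons. In particular, the common temperature of Ozuch's solutions \cite{Ozuch}, in the normalisation (\ref{norm}), diverges with the number of horizons.

\section{The derivation from topology and isoperimetry}\label{sec:deriv}

From now on we scale lengths so that $\Lambda=3$. The de Sitter and Nariai surface gravities are then $1$ and $\sqrt3$. For $\Omega\subset\cN$ define the weighted volume $v(\Omega)=\int_\Omega u$, and put $V=v(\cN)$. Integrating $\Delta u=-3u$ gives the Smarr relation
\begin{equation}\label{smarr}
\sum_i\kappa_iA_i=3V.
\end{equation}

\subsection{The Euler integral}

We first evaluate (\ref{defT}). This step is known: it is the identity of \cite{BGH,Shen}, or equivalently the Chern-Gauss-Bonnet formula with conical singularities \cite{FS,Ambrozio}.

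Let $E=\Ric-2h$, which is trace-free and divergence-free. In the eigenframe of $E$, the six coordinate planes of the Euclidean section have sectional curvatures $1-E_{jj}$, each occurring twice. Hence $K_1=8(|E|^2+3)$, while the Ricci terms in (\ref{defT}) cancel.

By (\ref{static}), ${\rm div}(E\nabla u)=u|E|^2$. By the Gauss equation, a horizon with unit normal $n$ has Gaussian curvature $1-E(n,n)$. The divergence theorem and the Gauss-Bonnet theorem on each horizon give
\begin{equation}
\int_{\cN}u|E|^2=\sum_i\kappa_i(4\pi-A_i).
\end{equation}
Adding (\ref{smarr}) yields $\int uK_1=32\pi\sum_i\kappa_i$, so
\begin{equation}\label{mean}
T_{\rm H}=\frac1k\sum_{i=1}^kT_i .
\end{equation}

\subsection{An isoperimetric inequality between horizons}

Divide the horizons into two groups $B_-$ and $B_+$, with total areas $A_-$ and $A_+$. One group may be empty. Call a relatively open set $\Omega\subset\cN$ \emph{regular} if it is bounded, within $\cN$, by a nonempty smooth closed surface $S$ lying in the interior. Neither $\Omega$ nor $S$ need be connected. Define
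\begin{equation}\label{perim}
P(\Omega)=|S|+|B_-\setminus\Omega|+|B_+\cap\Omega| ,
\end{equation}
where the bars denote area.

\begin{lemma}\label{lem1}
Every regular $\Omega$ with weighted volume $v$ satisfies
\begin{equation}\label{iso}
P(\Omega)^{3/2}\ge L(v):=\Big(1-\frac vV\Big)A_-^{3/2}+\frac vV\,A_+^{3/2}.
\end{equation}
If equality holds, $S$ is totally umbilic.
\end{lemma}

The argument adapts the concavity method for isoperimetric profiles \cite{BP,Bray}, with Brendle's normal variation of speed $u$ \cite{Brendle}. An inequality of this type for noncompact substatic manifolds is due to Borghini and Fogagnolo \cite{BF}.

\emph{Proof.} Attach open collars $C_\pm$ outside $B_\pm$ and extend $h$ smoothly. For measurable $\Omega\subset\cN$, let $P(\Omega)$ be the perimeter of $\Omega\cup C_-$ in the enlarged manifold. This agrees with (\ref{perim}) on regular sets, and $P(\emptyset)=A_-$, $P(\cN)=A_+$. For small $\varepsilon\ge0$ put
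\begin{equation}
\begin{split}
\Psi(v)&=\left[L(v)-\varepsilon v(V-v)\right]^{2/3},\\
J_\varepsilon(\Omega)&=P(\Omega)-\Psi(v(\Omega)).
\end{split}
\end{equation}
The function $\Psi$ is continuous on $[0,V]$. On $(0,V)$ it is smooth and positive, and
\begin{equation}\label{psi}
\Psi''+\frac{\Psi'^2}{2\Psi}=\frac{4\varepsilon}{3\sqrt\Psi}.
\end{equation}

\emph{Step 1.} Suppose that a regular $\Omega$ minimises $J_\varepsilon$ and that $J_\varepsilon(\Omega)\le0$. We show that $\varepsilon=0$ and $S$ is umbilic.

Let $n$ be the outward normal of $S$, $\Pi$ its second fundamental form and $H={\rm tr}\,\Pi$. The first variation gives $H=\lambda u$, where $\lambda=\Psi'(v)$. Move $S$ with initial normal velocity $u$, so that $\dot v=\int_Su^2$. Equations (\ref{static}) imply
\begin{equation}
\Delta_Su=-u\,\Ric(n,n)-H\partial_nu .
\end{equation}
Therefore
\begin{equation}
\begin{split}
\dot H&=-\Delta_Su-\left(|\Pi|^2+\Ric(n,n)\right)u\\
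&=\lambda u\,\partial_nu-u|\Pi|^2 .
\end{split}
\end{equation}
The first term equals $\lambda\dot u$. Since $H-\Psi'(v)u$ vanishes initially, the second variation is
\begin{equation}
\begin{split}
\ddot J_\varepsilon&=\int_Su\,(\dot H-\lambda\dot u)-\Psi''\dot v^2\\
&=-\int_Su^2|\Pi|^2-\Psi''\dot v^2 .
\end{split}
\end{equation}
Write $|\Pi|^2=|\Pi_0|^2+\lambda^2u^2/2$, with $\Pi_0$ the trace-free part. Cauchy-Schwarz and $|S|\le P\le\Psi$ give $\int_Su^4\ge\dot v^2/\Psi$. By (\ref{psi}),
\begin{equation}
0\le\ddot J_\varepsilon\le-\int_Su^2|\Pi_0|^2-\frac{4\varepsilon\,\dot v^2}{3\sqrt\Psi}.
\end{equation}
Thus $\varepsilon=0$ and $\Pi_0=0$.

\emph{Step 2.} Suppose that (\ref{iso}) fails for some measurable set. Then $\inf J_\varepsilon<0$ for some small $\varepsilon>0$. A minimiser $\Omega$ exists, by compactness of sets of bounded perimeter and lower semicontinuity. It has $0<v<V$, because $J_\varepsilon(\emptyset)=J_\varepsilon(\cN)=0$. We show that it is regular, which contradicts Step 1.

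Put $\hat\Omega=\Omega\cup C_-$, and let $F$ differ from $\hat\Omega$ only in a small ball. The set $F'=(F\cup C_-)\setminus C_+$ is an admissible competitor. Its perimeter exceeds that of $F$ by at most a constant times ${\rm vol}(F\triangle F')$. This follows from the divergence theorem, applied to a unit vector field extending the normal of $\partial\cN$. Also, $\Psi$ is Lipschitz near $v(\Omega)$. Hence
\begin{equation}
{\rm Per}(\hat\Omega)\le{\rm Per}(F)+{\rm const}\cdot{\rm vol}(F\triangle\hat\Omega).
\end{equation}
In three dimensions, the boundary of such an almost-minimiser is an embedded $C^{1,\alpha}$ surface \cite{Maggi}. In the interior of $\cN$ it solves $H=\lambda u$ and is smooth.

Suppose that $\partial\hat\Omega$ touches a horizon. Since $\partial\hat\Omega\subset\cN$, near the contact point it is the graph of a function $\psi\ge0$ over the horizon. Variations that increase $\psi$ are admissible, so $\psi$ is a weak supersolution of the graph equation $H=\pm\lambda u$. The sign depends on which side $\hat\Omega$ lies. The function $0$ solves the same equation, because the horizon is minimal and $u$ vanishes there.

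Subtracting the two relations makes $\psi$ a nonnegative weak supersolution of a linear, uniformly elliptic equation in divergence form with bounded coefficients. The weak Harnack inequality (\cite{GT}, Theorem 8.18) gives $\psi=0$ near the contact point. The contact set is thus open and closed in the horizon, and the whole horizon is a component of $\partial\hat\Omega$.

It follows that $\partial\hat\Omega$ consists of some horizons together with a smooth closed surface $S$ in the interior. Since $0<v<V$ and $\cN$ is connected, $S$ is nonempty. So $\Omega$ is regular, and this contradiction proves (\ref{iso}) for all measurable sets.

Finally, a regular set with equality in (\ref{iso}) minimises $J_0$, and Step 1 shows that $S$ is umbilic. $\square$

\subsection{Integration across a potential well}

Call a nonempty group $B$ of horizons \emph{isolated} if no path in $\{u<1\}$ joins it to a horizon outside $B$. Under (\ref{norm}) every group is isolated. In this subsection and the next we use only isolation and $\max u\ge1$.

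Let $B$ be isolated, with total area $A$. Its area-weighted surface gravity is
\begin{equation}
\kappa=\kappa(B)=\frac1A\sum_{\Sigma_i\subset B}\kappa_iA_i .
\end{equation}
Let $W$ be the union of the components of $\{u<1\}$ that meet $B$. For $0<a<1$ put
\begin{equation}
\Omega_a=W\cap\{u<a\},\qquad S_a=W\cap\{u=a\},
\end{equation}
and $v(a)=v(\Omega_a)$.

By Sard's theorem almost every $a$ is a regular value of $u$. For such $a$, the set $\Omega_a$ is regular, is bounded by $S_a$, and contains exactly the horizons of $B$. The divergence theorem and the coarea formula give
\begin{equation}\label{flux}
\int_{S_a}|\nabla u|=\kappa A-3v>0,\qquad
v'=a\int_{S_a}\frac1{|\nabla u|}.
\end{equation}
By Cauchy-Schwarz,
\begin{equation}\label{CS}
a\,|S_a|^2\le(\kappa A-3v)\,v' ,
\end{equation}
with equality only if $|\nabla u|$ is constant on $S_a$. Define
\begin{equation}\label{Q}
Q(x)=\frac{1+x+x^2}{\sqrt{1+2x}},\qquad x\ge0 .
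\end{equation}

\begin{lemma}\label{lem2}
Let $\sigma$ be a constant with $1+\sigma\kappa\ge0$. Suppose that for all regular values $a\in(0,1)$,
\begin{equation}\label{hyp}
|S_a|\ge A\left(1+\frac{3\sigma v(a)}{A}\right)^{2/3}.
\end{equation}
Then $\kappa\ge Q(x)$, where $x=(1+\sigma\kappa)^{1/3}$. If $\kappa=Q(x)$, then (\ref{CS}) and (\ref{hyp}) are equalities for almost every $a$.
\end{lemma}

\emph{Proof.} The function $q=3v/A$ is nondecreasing, and $0<q<\kappa$ by (\ref{flux}). Inequalities (\ref{CS}) and (\ref{hyp}) give
\begin{equation}
3a\le(\kappa-q)(1+\sigma q)^{-4/3}\,q'
\end{equation}
almost everywhere. The right side is the derivative of a nondecreasing function of $a$, so its integral is at most the total increase of that function. Hence
\begin{equation}
1\le\frac23\int_0^\kappa\frac{(\kappa-q)\,dq}{(1+\sigma q)^{4/3}}
=\kappa^2\,\frac{1-3x^2+2x^3}{(x^3-1)^2}.
\end{equation}
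Since $1-3x^2+2x^3=(x-1)^2(1+2x)$, the last expression is $\kappa^2/Q(x)^2$. For $\sigma=0$ the integral gives $\kappa^2/3=\kappa^2/Q(1)^2$ directly. Equality requires equality at each step for almost every $a$. $\square$

\subsection{Comparison with Schwarzschild-de Sitter}

We need the following description of SdS, derived in Appendix A. Let
\begin{equation}\label{G}
G(x)=2x-3+\frac1{x^2}=\frac{(x-1)^2(1+2x)}{x^2}.
\end{equation}
This function decreases on $(0,1)$, increases on $(1,\infty)$, and satisfies
\begin{equation}\label{QG}
\left|x^2-x^{-1}\right|=Q(x)\sqrt{G(x)}.
\end{equation}
The masses $0<M<M_{\rm N}$ correspond increasingly to a parameter $z\in(0,\infty)$. The horizons are the roots $x_c<1<x_b$ of $z^2G(x)=1$, and their surface gravities are
\begin{equation}\label{model}
\kappa_{b,c}(z)=z\left|x_{b,c}^2-x_{b,c}^{-1}\right|=Q(x_{b,c}).
\end{equation}
We include Nariai as $z=\infty$, with $\kappa_b=\kappa_c=\sqrt3$.

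\begin{proposition}\label{prop}
Divide the horizons into two nonempty isolated groups $B_\pm$ with $A_-\le A_+$. Then there is $z\in(0,\infty]$ such that
\begin{equation}\label{comp}
\kappa(B_+)\ge\kappa_c(z),\qquad \kappa(B)\ge\kappa_b(z)
\end{equation}
for every isolated $B\subset B_-$ with $\kappa(B)\le\kappa(B_-)$. If either inequality is an equality, the solution is SdS or Nariai.
\end{proposition}

\emph{Proof.} Put $\kappa_\pm=\kappa(B_\pm)$ and
\begin{equation}
c=\frac{A_+^{3/2}-A_-^{3/2}}{3V}\ge0 .
\end{equation}

We first verify (\ref{hyp}) in both wells. For $B_+$, Lemma \ref{lem1} with the groups exchanged gives $|S_a|^{3/2}\ge A_+^{3/2}-3cv$. This is (\ref{hyp}) with $\sigma=-c/\sqrt{A_+}$.

For $B$, with area $A$, we have $P(\Omega_a)=|S_a|+A_--A$. Lemma \ref{lem1} gives $|S_a|\ge A+D(v)$, where
\begin{equation}
D(v)=\big(A_-^{3/2}+3cv\big)^{2/3}-A_- .
\end{equation}
The function $D$ is concave on $[0,\infty)$ and $D(0)=0$. Hence $D(v)\ge(A/A_-)\,D(vA_-/A)$, which yields (\ref{hyp}) with $\sigma=c/\sqrt{A_-}$. In both wells, equality in (\ref{hyp}) forces equality in Lemma \ref{lem1}.

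If $c=0$, Lemma \ref{lem2} gives (\ref{comp}) with $z=\infty$. If $c>0$, set $\rho_\pm=\sqrt{A_\pm}/c$. The Smarr relation (\ref{smarr}) becomes $\kappa_-\rho_-^2+\kappa_+\rho_+^2=\rho_+^3-\rho_-^3$. We can therefore define one number $z>0$ from both sides:
\begin{equation}\label{z}
z^3=\rho_-^3+\kappa_-\rho_-^2=\rho_+^3-\kappa_+\rho_+^2 .
\end{equation}

For $B_+$ we have $\sigma=-1/\rho_+$. Lemma \ref{lem2} applies with $x=z/\rho_+<1$, and $\kappa_+=z(x^{-1}-x^2)$. By (\ref{QG}), its conclusion $\kappa_+\ge Q(x)$ reads $z^2G(x)\ge1$. Thus $x\le x_c(z)$, and
\begin{equation}
\kappa_+\ge z\left(x_c^{-1}-x_c^2\right)=\kappa_c(z).
\end{equation}

For $B$ we have $\sigma=1/\rho_-$. Define $z_B^3=\rho_-^3+\kappa(B)\rho_-^2$, so that $z_B\le z$. Lemma \ref{lem2} applies with $x=z_B/\rho_->1$, and $\kappa(B)=z_B(x^2-x^{-1})$. Its conclusion reads $z_B^2G(x)\ge1$. Thus $x\ge x_b(z_B)$, and since $\kappa_b$ is decreasing,
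\begin{equation}
\kappa(B)\ge\kappa_b(z_B)\ge\kappa_b(z).
\end{equation}

Now suppose that equality holds in one of the inequalities (\ref{comp}). Then it holds in Lemma \ref{lem2} for that well. For almost every $a$, the surface $S_a$ is umbilic and $|\nabla u|$ is constant on it. By continuity this is true for all small $a$.

Near a horizon of that well, $u$ is therefore a function of the distance $s$ from the horizon. The equation $u_{ss}+Hu_s=-3u$ shows that $H$ depends only on $s$. Umbilicity then gives $h=ds^2+\phi(s)^2h_0$ for a fixed surface metric $h_0$. The scalar curvature of $h$ is constant, so $h_0$ has constant curvature, and $h$ is locally conformally flat in this collar.

Static metrics are real analytic in the interior \cite{Corvino}. The Cotton tensor of $h$ thus vanishes everywhere. By the theorem of Kobayashi and Lafontaine \cite{Kobayashi,Lafontaine} (see \cite{Ambrozio}, Theorem 1), a locally conformally flat solution is covered by the static region of de Sitter, SdS or Nariai spacetime. The cover has at most two horizons, while $\cN$ has at least two, all simply connected. The covering is therefore trivial. $\square$

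The proposition also recovers earlier results in which $\max u=1$. Suppose that the maximum set separates the horizons into two groups, whose largest surface gravities are $\kappa_c(z_+)$ and $\kappa_b(z_-)$ with $z_\pm$ finite. Both groups are isolated. The first has mean surface gravity below $\sqrt3$, so it must be $B_+$. Taking $B=B_-$ in (\ref{comp}) gives $z_-\le z\le z_+$, with $z_-=z_+$ only for SdS. These are the four-dimensional virtual mass inequality and uniqueness theorem of \cite{BM2,BCM}.

Likewise, with $\max u=1$ and all horizons in one group, Lemmas \ref{lem1} and \ref{lem2} apply with $x=0$. They show that the area-weighted mean surface gravity is at least $1$, which strengthens the bound of \cite{BM1} on the largest one.

\subsection{Proof of Theorem \ref{thm1}}

We return to the normalisation (\ref{norm}). We claim that for some $z\in(0,\infty]$, one horizon has $\kappa_i\ge\kappa_c(z)$ and all the others have $\kappa_i\ge\kappa_b(z)$. Moreover, these inequalities are all strict unless the solution is SdS or Nariai.

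If one horizon has more area than all the others together, take it as $B_+$ and the rest as $B_-$. Let $B$ be the coldest horizon of $B_-$. Proposition \ref{prop} then proves the claim. Otherwise, apply the proposition with $B=B_-=\Sigma_i$ for each $i$ in turn. This gives $\kappa_i\ge\sqrt3$, strictly unless the solution is SdS or Nariai, and the claim holds with $z=\infty$.

Let $M'$ be the mass corresponding to $z$. The claim implies
\begin{equation}
T_1\ge T_c(M')>T_{\rm dS},\qquad T_2\ge T_b(M').
\end{equation}
Since $T_c(M)=\min(T_1,T_{\rm N})\ge T_c(M')$, we have $M\ge M'$. Hence $T_2\ge T_b(M')\ge T_b(M)$. This is (\ref{second}), and it is strict unless the solution is SdS or Nariai.

The first inequality in (\ref{main}) now follows from (\ref{mean}). The second follows from $T_b\ge T_c$ and $k\ge2$. The third is proved in Appendix A, and is strict for $M<M_{\rm N}$. The equality $T_{\rm H}=T_{\rm SdS}(M)$ forces $T_2=T_b(M)$. Conversely, for SdS or Nariai, $M$ is the actual mass and both equalities hold. $\square$

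\section{Conclusions}

The topological temperature found in \cite{RVB2} for Schwarzschild-de Sitter spacetime is a sharp lower bound for all compact static vacuum regions with several horizons. It is attained only by SdS and its Nariai limit. In addition, the global temperature grows at least as the square root of the Euler characteristic.

Both theorems refer to the observer at the pass (\ref{pass}). In general $u_*\le\max u$, and we do not claim them with the lapse normalised at its maximum. Nor do we claim that the constant or the exponent in Theorem \ref{thm2} is optimal. It would be interesting to know whether $T_{\rm H}$ must grow linearly in $\chi$.

\section*{Appendix A}

With $\Lambda=3$, the SdS metric function $f=1-2M/r-r^2$ has its maximum $1-3r_0^2$ at $r_0=M^{1/3}$. Every path between the horizons crosses $r=r_0$, so (\ref{norm}) gives $u^2=f/f(r_0)$. Put
\begin{equation}
x=\frac{r_0}{r},\qquad z=\frac{r_0}{\sqrt{1-3r_0^2}} .
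\end{equation}
Then $u^2=1-z^2G(x)$, and $z$ increases from $0$ to $\infty$ with $M$. At a horizon the surface gravity is
\begin{equation}
\frac{|f'|}{2\sqrt{f(r_0)}}=z\left|x^2-x^{-1}\right| .
\end{equation}
Together with (\ref{QG}), this proves (\ref{model}).

The function $Q$ is strictly increasing, because $Q'=3x(1+x)(1+2x)^{-3/2}$. It has $Q(0)=1$ and $Q(1)=\sqrt3$. As $z$ increases, $x_c$ rises from $0$ to $1$ and $x_b$ falls from $\infty$ to $1$. This gives the monotonicity and limits stated in Section \ref{sec:result}. For small $M$ one finds $\kappa_c-1\sim\frac32M^{2/3}$ and $\kappa_b\sim1/(4M)$.

The equation $G(x_b)=G(x_c)$ reduces to $x_b+x_c=2(x_bx_c)^2$. Since $x_b+x_c>2\sqrt{x_bx_c}$, it follows that $x_bx_c>1$. With $Y=x_c+1/x_c>2$,
\begin{equation}
\kappa_b\kappa_c>Q(1/x_c)\,Q(x_c)=\frac{(1+Y)^2}{\sqrt{5+2Y}}>3 .
\end{equation}
Hence $T_{\rm SdS}\ge\sqrt{T_bT_c}>T_{\rm N}$ for all $M<M_{\rm N}$.

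\section*{Appendix B}

Here we prove Theorem \ref{thm2}, with $\Lambda=3$ and $u_*=1$. Put $p_i=\kappa_iA_i/3V$, so that $\sum_ip_i=1$ by (\ref{smarr}). It suffices to show that
\begin{equation}\label{claim}
\kappa_i^2\,p_i>\frac14\qquad\text{for every }i .
\end{equation}
Indeed, this gives $\sum_i\kappa_i^{-2}<4$. By convexity of $\kappa\mapsto\kappa^{-2}$, the mean of the $\kappa_i$ then exceeds $\sqrt k/2$. With (\ref{mean}) and $\chi=2k$ we obtain (\ref{sumrule}).

Fix one horizon, drop its index, and consider its well $\Omega_a$. Let $w(a)=v(a)/V$. By (\ref{flux}), $w<p<1$. Apply Lemma \ref{lem1} with this horizon as $B_-$ and discard the term containing $A_+$:
\begin{equation}\label{B1}
|S_a|\ge A(1-w)^{2/3}.
\end{equation}
Lemma \ref{lem2} with $\sigma=-A/3V$ gives $\kappa\ge Q\big((1-p)^{1/3}\big)>1$. This proves (\ref{claim}) if $p\ge1/4$. If $1/10\le p<1/4$, then $\kappa^2>Q(0.9)^2>2.6$, which again suffices. Assume from now on that $p<1/10$.

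We use the weighted L\'evy-Gromov inequality \cite{Klartag,CM} in the following form. Suppose that a geodesically convex manifold carries a probability measure whose Bakry-\'Emery Ricci tensor of dimension four is at least $3h$. Then each set has weighted boundary area at least that of a cap of equal measure in the unit four-sphere, with the sphere's volume normalised to one.

The interior of $\cN$ is geodesically convex, because $\partial\cN$ is totally geodesic. For the density $u/V$, the Bakry-\'Emery tensor in question is $\Ric-\nabla^2u/u=3h$. A cap of height $y\in(0,2)$ has normalised volume and boundary area
\begin{equation}\label{cap}
w=\frac{y^2(3-y)}4,\qquad I=\frac34\,[y(2-y)]^{3/2}.
\end{equation}
Define $y(a)$ from $w(a)$ by the first formula. The inequality then reads $a|S_a|/V\ge I$.

Inequality (\ref{CS}) implies $a|S_a|^2\le3V^2p\,w'$. Inserting (\ref{B1}) and $A=3Vp/\kappa$ gives
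\begin{equation}\label{B2}
a\le\frac{\kappa^2\,w'}{3p\,(1-w)^{4/3}} .
\end{equation}
Inserting the L\'evy-Gromov bound instead gives
\begin{equation}\label{B3}
\frac1a\le\frac{3p\,w'}{I^2}=\frac{p\,y'}{y^2(1-y/2)^2}.
\end{equation}

Let $a_0\in(0,1]$ be the supremum of the $a\in(0,1)$ for which $y(a)\le p$. For $a<a_0$ we have $w\le3p^2/4<0.0075$. Integrating (\ref{B2}) over $(0,a_0)$ yields
\begin{equation}\label{B4}
a_0^2\le\frac{\kappa^2p}{2\,(0.9925)^{4/3}}<0.51\,\kappa^2p .
\end{equation}

Let $y_p$ be the height of the cap of volume $p$. From (\ref{cap}) and $p<1/10$ we get $p<y_p<2/5$ and $p>0.65\,y_p^2$. For $a_0<a<1$ we have $p<y(a)<y_p$. On $[0,2/5]$, convexity gives $(1-y/2)^{-2}\le1+3y/2$. Integrating (\ref{B3}) over $(a_0,1)$ therefore yields
\begin{equation}
\begin{split}
\ln\frac1{a_0}&\le p\int_p^{y_p}\left(\frac1{y^2}+\frac{3}{2y}\right)dy\\
&=1+p\left(\frac32\ln\frac{y_p}{p}-\frac1{y_p}\right).
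\end{split}
\end{equation}
The last bracket is negative, since $\ln X\le X/e$ gives
\begin{equation}
\frac32\ln\frac{y_p}{p}\le\frac{1.5}{0.65\,e\,y_p}<\frac1{y_p}.
\end{equation}
Thus $a_0>1/e$. By (\ref{B4}), $\kappa^2p>1/(0.51\,e^2)>1/4$, which proves (\ref{claim}). $\square$

\begin{thebibliography}{99}

\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15}, 2738 (1977).

\bibitem{RVB1} C. W. Robson, L. Di Mauro Villari and F. Biancalana, \emph{On the topological nature of the Hawking temperature of black holes}, arXiv:1810.09322.

\bibitem{RVB2} C. W. Robson, L. Di Mauro Villari and F. Biancalana, \emph{Global Hawking temperature of Schwarzschild-de Sitter spacetime: a topological approach}, arXiv:1902.02547.

\bibitem{Ovgun} A. \"Ovg\"un and \.I. Sakall\i, arXiv:1902.04465.

\bibitem{Hughes} J. C. M. Hughes and F. V. Kusmartsev, \emph{Topological origin of horizon temperature via the Chern-Gauss-Bonnet theorem}, arXiv:2505.05814.

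\bibitem{DGSW} \'O. J. C. Dias, G. W. Gibbons, J. E. Santos and B. Way, Phys. Rev. Lett. {\bf 131}, 131401 (2023).

\bibitem{Ozuch} T. Ozuch, \emph{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.

\bibitem{LR} P. G. LeFloch and L. Rozoy, arXiv:2610.34555 and arXiv:2611.31019.

\bibitem{McCormick} S. McCormick, \emph{Static systems with many black holes and positive cosmological constant}, arXiv:2612.13691.

\bibitem{BM1} S. Borghini and L. Mazzieri, \emph{On the mass of static metrics with positive cosmological constant I}, arXiv:1710.10990.

\bibitem{BM2} S. Borghini and L. Mazzieri, \emph{On the mass of static metrics with positive cosmological constant II}, arXiv:1711.07024.

\bibitem{BCM} S. Borghini, P. T. Chru\'sciel and L. Mazzieri, \emph{On the uniqueness of Schwarzschild-de Sitter spacetime}, arXiv:1909.05941.

\bibitem{Ambrozio} L. Ambrozio, J. Differential Geom. {\bf 107}, 1 (2017), arXiv:1503.03803.

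\bibitem{BH} R. Bousso and S. W. Hawking, Phys. Rev. D {\bf 54}, 6312 (1996).

\bibitem{Talenti} G. Talenti, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 3}, 697 (1976).

\bibitem{BGH} W. Boucher, G. W. Gibbons and G. T. Horowitz, Phys. Rev. D {\bf 30}, 2447 (1984).

\bibitem{Shen} Y. Shen, Proc. Amer. Math. Soc. {\bf 125}, 901 (1997).

\bibitem{FS} D. V. Fursaev and S. N. Solodukhin, Phys. Rev. D {\bf 52}, 2133 (1995).

\bibitem{BP} C. Bavard and P. Pansu, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 19}, 479 (1986).

\bibitem{Bray} H. L. Bray, Ph.D. thesis, Stanford University (1997).

\bibitem{Brendle} S. Brendle, Publ. Math. IH\'ES {\bf 117}, 247 (2013).

\bibitem{BF} S. Borghini and M. Fogagnolo, \emph{Comparison geometry for substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.

\bibitem{Maggi} I. Tamanini, J. Reine Angew. Math. {\bf 334}, 27 (1982); F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems} (Cambridge University Press, 2012), Part III.

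\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, 1983).

\bibitem{Corvino} J. Corvino, Commun. Math. Phys. {\bf 214}, 137 (2000).

\bibitem{Kobayashi} O. Kobayashi, J. Math. Soc. Japan {\bf 34}, 665 (1982).

\bibitem{Lafontaine} J. Lafontaine, J. Math. Pures Appl. {\bf 62}, 63 (1983).

\bibitem{Klartag} B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. {\bf 249}, no. 1180 (2017).

\bibitem{CM} F. Cavalletti and A. Mondino, Invent. Math. {\bf 208}, 803 (2017).

\end{thebibliography}

\end{document}
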